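\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intrograded}{Theorem \ref{graded}}
\newtheorem*{introdistinct}{Proposition \ref{distinct}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\M}{\mathcal{M}}

\title{Straight Chords and the Gradedness of the Electrical Poset $EP_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman, Lian and Tran proved that the poset $EP_n$ of circular planar electrical networks is graded by the number of edges in a critical representative. We give a short proof. When the medial graph is drawn with straight chords, any one deletion or contraction can be recognized from the boundary distances that it shortens. Different removals therefore give inequivalent graphs, and gradedness is a formal consequence.
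\end{abstract}

\tableofcontents

\section{Introduction}

A resistor network drawn in a disk degenerates when one of its conductances tends to $0$ or to $\infty$: the corresponding edge is deleted or contracted. These two operations order the electrical equivalence classes of circular planar graphs with $n$ boundary vertices. The classes were described by Colin de Verdi\`ere--Gitler--Vertigan \cite{CGV} and Curtis--Ingerman--Morrow \cite{CIM}. The resulting poset $EP_n$ was introduced by Alman, Lian and Tran \cite{ALT}, whose main structural result is the following.

\begin{intrograded}
The number of edges in a critical representative is a rank function on $EP_n$. In particular, $EP_n$ is graded.
\end{intrograded}

The difficulty is that removing one edge from a critical graph may create lenses in its medial graph, so that further edges become redundant. One has to show that such a removal is never a cover relation. The proof in \cite{ALT} constructs an intermediate element. It empties a triangle of the medial graph in two rounds of motions, and then studies systems of disjoint paths through that triangle, separately for deletion and for contraction.

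A second proof comes from the work of Lam. His uncrossing order on matchings is generated by the removals that create no lens, and is graded \cite[Lemma 4.13]{Lam}. The difficulty then lies in showing that an arbitrary removal goes down in this order. This is deduced in \cite[Lemma 2]{LamE} from the closure relations of electroid cells, part of a theory built on the totally nonnegative Grassmannian and affine Bruhat order \cite{Lam}. The uncrossing order, with a minimum adjoined, is now also known to be Eulerian \cite{LamE} and shellable \cite{HK}.

Our proof never examines a lens. Call a graph \emph{straight} if the wires of its medial graph are chords of the disk. Every class contains such a graph, and we prove:

\begin{introdistinct}
Distinct removals from a straight graph give inequivalent graphs.
\end{introdistinct}

The proof amounts to drawing a line through the broken crossing. To see why the theorem follows, suppose that $[G]$ covers $[H]$, where $H$ comes from a straight graph $G$ by one removal. If a second removal left the class of $H$ unchanged, then that removal alone would also take $[G]$ to $[H]$, and the proposition forbids this.

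The invariant that we use, the least number of wires crossed by a path between two boundary points, is not new. It is the disk version of the crossing function in Schrijver's theory of kernels \cite{Sch}, and its invariance under electrical moves appears for the annulus in Chang--Cossarini--Erickson \cite[\S4.1]{CCE}. Proposition \ref{distinct} also resembles Postnikov's bijection between the removable edges of a reduced plabic graph and the facets of its cell \cite[Corollary 18.10]{Pos}. What we add is the proof by straight chords, which applies equally to removals that destroy criticality, and the deduction of gradedness from it.

In \S\ref{networks} we state the classical results that we need, all of which also serve as background in \cite{ALT}. In \S\ref{construction} we check that the order is well defined, recovering along the way its description by closures of cells. Gradedness is proved in \S\ref{gradedness}. For completeness, \S\ref{enumeration} derives the enumerative theorem of \cite{ALT} by standard methods; it plays no part in the proof of Theorem \ref{graded}.

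\section{Electrical Networks}\label{networks}

\subsection{Equivalence and Removals}

\begin{defn}
A \textbf{circular planar graph} of order $n$ is a finite graph $G$ embedded in a disk, up to isotopy, with $n$ labeled \textbf{boundary vertices} on the boundary circle. Loops and multiple edges are allowed. Components without a boundary vertex are discarded whenever they arise.
\end{defn}

Given conductances $\gamma\in(0,\infty)^{E(G)}$ and boundary potentials $u\in\mathbb{R}^n$, the power dissipated in the network is
\begin{equation}\label{power}
P_\gamma(u)=\inf_f\sum_{e=ab}\gamma_e\,(f(a)-f(b))^2,
\end{equation}
where $f$ runs over the extensions of $u$ to all vertices. By Dirichlet's principle, the symmetric matrix of the quadratic form $P_\gamma$ is, up to a sign convention, the \textbf{response matrix} of the network.

\begin{defn}
Let $\Omega(G)$ be the set of response matrices of all conductances on $G$. We call $G$ and $H$ \textbf{equivalent}, and write $G\sim H$, if $\Omega(G)\cap\Omega(H)\ne\emptyset$. The class of $G$ is denoted by $[G]$.
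\end{defn}

\begin{defn}
A \textbf{removal} $\alpha$ from $G$ is the deletion of an edge, or the contraction of an edge whose ends are distinct and not both boundary vertices. Its result is written $G_\alpha$. (Contracting a loop is regarded as deleting it.) A \textbf{minor} of $G$ is the result of a possibly empty sequence of removals.
\end{defn}

The only constraint on a sequence of removals is that the contracted edges form a forest with no path between two boundary vertices. Hence the removals can be performed in any order.

\begin{defn}
Let $\pi(G)$ be the set of pairs $(p_1,\dots,p_k;q_1,\dots,q_k)$, where $p_1,\dots,p_k,q_k,\dots,q_1$ are distinct boundary vertices in circular order, for which $G$ has vertex-disjoint paths from $p_i$ to $q_i$ that meet the boundary only at their ends. We call $G$ \textbf{critical} if every removal changes $\pi(G)$.
\end{defn}

An edge that cuts off a piece with no boundary vertex lies on no such path. So a removal from a critical graph discards nothing, and lowers the number of edges by exactly one.

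\subsection{Medial Graphs}

Place a \textbf{medial boundary vertex} on the circle on each side of each boundary vertex. We fix these $2n$ points in general position, so that no three chords between them meet at an interior point.

The \textbf{medial graph} $\M(G)$ has a four-valent vertex, or \textbf{crossing}, at the midpoint of each edge of $G$. For each corner between consecutive edges at a vertex of $G$, it has an edge joining their midpoints. In this rule, the two arcs of the circle leaving a boundary vertex count as edges, with the medial boundary vertices as their midpoints. Going straight through every crossing decomposes $\M(G)$ into curves, called \textbf{wires}. A diagram of wires is \textbf{lensless} if each wire is a simple arc between medial boundary vertices and any two wires cross at most once.

The removal of an edge \textbf{breaks} the corresponding crossing: the crossing is replaced by two disjoint arcs, which opens a passage between two opposite angles. Deletion opens one pair of opposite angles, and contraction opens the other.

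The \textbf{local equivalences} are the following moves and their inverses.
\begin{center}
\begin{tabular}{l|l}
In $G$ & In $\M(G)$\\ \hline
erase a loop or an interior leaf & replace an empty curl by a simple arc\\
merge two series or parallel edges & replace an empty lens (bigon) by one crossing\\
Y-$\Delta$ transformation & flip an empty triangle (a \textbf{motion})
\end{tabular}
\end{center}
In either direction, each move carries arbitrary positive conductances to positive conductances with the same response matrix.

\subsection{Critical Graphs}

We quote the following classical facts.

\begin{theorem}\label{classical}\leavevmode
\begin{enumerate}
\item[(a)] Two graphs are equivalent if and only if local equivalences lead from one to the other \cite[Th\'eor\`eme 4]{CGV}. In particular, $\Omega(G)$ depends only on $[G]$.
\item[(b)] Every class contains a critical graph \cite[Th\'eor\`eme 2]{CGV}.
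\item[(c)] Any matrix in $\Omega(G)$ determines $\pi(G)$. Critical graphs with the same $\pi$ are related by Y-$\Delta$ transformations \cite[Theorems 4.2 and 1]{CIM}.
\item[(d)] A graph is critical exactly when its medial graph is lensless \cite[Lemma 13.1]{CIM}.
\item[(e)] Lensless diagrams that match the same pairs of endpoints are related by motions and isotopy \cite[\S7]{CIM}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{critical}
A non-critical graph $G$ has a removal $\alpha$ with $G_\alpha\sim G$. For any $G$, all critical graphs in $[G]$ have the same number $r(G)$ of edges, and all other graphs in $[G]$ have more.
\end{corollary}

\begin{proof}
Passing to critical representatives, we see from (b) and (c) that $G\sim H$ if and only if $\pi(G)=\pi(H)$. This gives the first assertion. Equivalent critical graphs have equally many edges by (c), and repeated use of the first assertion reduces any other graph to an equivalent critical one.
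\end{proof}

\begin{defn}
A circular planar graph is \textbf{straight} if every wire of its medial graph is a chord.
\end{defn}

\begin{corollary}\label{straight}
Every class contains a straight graph, and straight graphs are critical.
\end{corollary}

\begin{proof}
Take a critical representative and replace each wire by the chord with the same ends. Both diagrams are lensless, so by (e) the replacement can be carried out by motions, that is, by Y-$\Delta$ transformations. The second assertion follows from (d).
\end{proof}

\section{The Electrical Poset $EP_n$}

\subsection{Construction}\label{construction}

As in \cite{ALT}, let $EP_n$ be the set of classes of order $n$, and put $[H]\le[G]$ if every graph in $[G]$ has a minor in $[H]$. We need to know that it suffices to test one graph in $[G]$. In place of the case analysis in \cite{ALT}, we get this from their limiting argument for closures of cells, carried out on the formula \eqref{power}.

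\begin{proposition}\label{closure}
The closure $\overline{\Omega(G)}$ is the union of the sets $\Omega(K)$ over all minors $K$ of $G$.
\end{proposition}

\begin{proof}
Define $P_\gamma$ by \eqref{power} for all $\gamma\in[0,\infty]^{E(G)}$, with $\infty\cdot0=0$. We claim that if positive finite conductances $\gamma^k$ tend to $\gamma$, then $P_{\gamma^k}(u)\to P_\gamma(u)$ for every $u$. For each fixed $f$ the sums in \eqref{power} converge, so $\limsup P_{\gamma^k}(u)\le P_\gamma(u)$. In the other direction, the minimizers $f_k$ take values between $\min u$ and $\max u$. Pass to a subsequence that realizes $\liminf P_{\gamma^k}(u)$ and along which $f_k\to f$. For each edge $e=ab$,
\[
\liminf \gamma^k_e\,(f_k(a)-f_k(b))^2\ge\gamma_e\,(f(a)-f(b))^2,
\]
since the right side is zero if $f(a)=f(b)$ and is the limit otherwise. Summing over $e$ proves the claim.

As $[0,\infty]^{E(G)}$ is compact and $(0,\infty)^{E(G)}$ is dense in it, $\overline{\Omega(G)}$ consists of the matrices of those $P_\gamma$ that are finite everywhere. Finiteness means that no path of infinite conductances joins two boundary vertices. In that case, contract a spanning forest of the infinite edges, and delete the other infinite edges and the zero edges. Then $P_\gamma$ is the power of the network that remains. Every network on a minor arises in this way, by giving conductance $\infty$ to the contracted edges and $0$ to the other missing edges.
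\end{proof}

\begin{theorem}\label{order}
The following are equivalent: \textup{(1)} $G$ has a minor in $[H]$; \textup{(2)} $\Omega(H)\subset\overline{\Omega(G)}$; \textup{(3)} $[H]\le[G]$.
\end{theorem}

\begin{proof}
The nonempty sets $\Omega(H)$ and $\Omega(K)$ are equal if $H\sim K$ and disjoint otherwise. So (1) and (2) are equivalent by Proposition \ref{closure}. Since (2) depends only on the classes, so does (1), which is therefore equivalent to (3).
\end{proof}

By (2), the relation $\le$ is transitive. If $K$ is a proper minor of a critical graph $G$, then $r(K)\le|E(K)|<|E(G)|=r(G)$. Thus $r$ is strictly increasing along $<$, and $EP_n$ is a poset. Its least element is the class of the edgeless graph, where $r=0$.

\subsection{Gradedness}\label{gradedness}

In this section, $x$ and $y$ denote points of the boundary circle other than the medial boundary vertices.

\begin{defn}
The \textbf{distance} $d_G(x,y)$ is the least number of times that a path in the disk from $x$ to $y$, avoiding the crossings of $\M(G)$, meets the wires.
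\end{defn}

Small displacements of $x$ and $y$ along the circle do not affect the distance.

\begin{lemma}\label{invariant}
If $G\sim H$, then $d_G=d_H$.
\end{lemma}

\begin{proof}
By Theorem \ref{classical}(a), we may assume that $\M(G)$ and $\M(H)$ differ by one local equivalence, inside a small disk $B$. It suffices to show that, in either diagram, a path through $B$ can be rerouted along $\partial B$ at no extra cost.

The wires cut $B$ into a ring of two, four or six outer regions and at most one inner region (the curl, lens or triangle). Outer regions that share a side are consecutive in the ring, so a step between them can be made along $\partial B$. The inner region borders every second outer region, so any two of its neighbors are at most two steps apart in the ring. A visit to it, which costs two steps, can therefore be replaced as well.
\end{proof}

\begin{figure}[ht]
\centering
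\begin{tikzpicture}
\foreach \s in {0,5.5}{
\begin{scope}[xshift=\s cm]
\draw (0,0) circle (1.6);
\draw[line width=2.2pt] (-40:1.6) arc (-40:40:1.6);
\draw[line width=2.2pt] (140:1.6) arc (140:220:1.6);
\draw[dashed] (190:1.6) node[left]{$x$} -- (10:1.6) node[right]{$y$};
\node at (90:1.1) {$T_1$};
\node at (270:1.1) {$T_2$};
\node at (165:1.15) {$S_1$};
\node at (-15:1.15) {$S_2$};
\end{scope}}
\draw (40:1.6)--(220:1.6);
\draw (140:1.6)--(-40:1.6);
\node at (0,0.3) {$p$};
\draw[->] (2.35,0)--(3.15,0);
\begin{scope}[xshift=5.5cm]
\draw[rounded corners=20pt] (40:1.6)--(0,0)--(140:1.6);
\draw[rounded corners=20pt] (-40:1.6)--(0,0)--(220:1.6);
\end{scope}
\end{tikzpicture}
\caption{Breaking the crossing $p$. The set $A_\alpha$ is drawn in bold, and the other chords are omitted.}\label{sectors}
\end{figure}

\begin{proposition}\label{distinct}
Distinct removals from a straight graph give inequivalent graphs.
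\end{proposition}

\begin{proof}
Let $G$ be straight. A path from $x$ to $y$ must cross every simple wire whose ends separate $x$ from $y$ on the circle. In $\M(G)$, a generic segment $xy$ crosses each separating chord once and meets no other. So $d_G(x,y)$ is the number of chords separating $x$ from $y$.

Let the removal $\alpha$ break the crossing $p$. The two chords through $p$ cut the disk into four sectors $S_1,T_1,S_2,T_2$, where $\alpha$ opens a passage from $S_1$ to $S_2$; see Figure \ref{sectors}. In $\M(G_\alpha)$ these chords are replaced by two simple wires, which cut off $T_1$ and $T_2$. Let $A_\alpha$ be the union of the two open boundary arcs of $S_1$ and $S_2$. We claim that
\begin{equation}\label{drop}
A_\alpha=\{x:\ d_{G_\alpha}(x,y)<d_G(x,y)\text{ for some }y\}.
\end{equation}

Suppose that $x\in A_\alpha$, and let the line through $x$ and $p$ meet the circle again at $y$. After moving $x$ slightly, we may assume that this line contains no other crossing and no medial boundary vertex. The segment $xy$ meets just the chords separating $x$ from $y$, once each, and it meets two of them at $p$. In $\M(G_\alpha)$ it runs through the new passage instead. Hence $d_{G_\alpha}(x,y)\le d_G(x,y)-2$.

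Suppose instead that $x\notin A_\alpha$, say $x\in T_1$. Of the two chords through $p$, the number separating $x$ from $y$ is $0$, $1$ or $2$ according as $y$ lies in $T_1$, in $S_1\cup S_2$ or in $T_2$. The same holds for the two wires that replace them, and all other wires are unchanged. So $d_G(x,y)$ simple wires still separate $x$ from $y$, and $d_{G_\alpha}(x,y)\ge d_G(x,y)$. This proves \eqref{drop}.

If $G_\alpha\sim G_\beta$, then $A_\alpha=A_\beta$ by Lemma \ref{invariant} and \eqref{drop}. The four endpoints of $A_\alpha$ determine the two chords, hence $p$, and $A_\alpha$ itself shows which angles at $p$ were opened. Thus $\alpha=\beta$.
\end{proof}

\begin{theorem}\label{graded}
The number of edges in a critical representative is a rank function on $EP_n$. In particular, $EP_n$ is graded.
\end{theorem}

\begin{proof}
Let $[G]$ cover $[H]$; we must show that $r(H)=r(G)-1$. By Corollary \ref{straight} we may take $G$ straight, and hence critical. Some proper minor of $G$ lies in $[H]$, so there is a removal $\alpha$ with $[H]\le[G_\alpha]<[G]$. As $[G]$ covers $[H]$, we have $G_\alpha\sim H$.

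Suppose that $G_\alpha$ is not critical. By Corollary \ref{critical}, there is a removal $\beta$ of a second edge with $(G_\alpha)_\beta\sim H$. Performing $\beta$ first, we get
\[
[H]=[(G_\beta)_\alpha]\le[G_\beta]<[G].
\]
Hence $G_\beta\sim H\sim G_\alpha$, contrary to Proposition \ref{distinct}. So $G_\alpha$ is critical, and $r(H)=|E(G_\alpha)|=r(G)-1$.
\end{proof}

The description of cover relations in \cite{ALT} follows, for every critical representative.

\begin{corollary}
Let $G$ be critical. The classes covered by $[G]$ are the $[G_\alpha]$ with $G_\alpha$ critical.
\end{corollary}

\begin{proof}
As above, every class covered by $[G]$ has the form $[G_\alpha]$. By Theorem \ref{graded}, such a class is covered by $[G]$ exactly when $r(G_\alpha)=r(G)-1=|E(G_\alpha)|$. By Corollary \ref{critical}, this says that $G_\alpha$ is critical.
\end{proof}

\begin{rmk}
Some definitions of gradedness also ask that all maximal elements have the same rank. In fact there is only one. Let $n\ge2$, and let $G$ be critical with $[G]$ maximal. Consecutive medial boundary vertices cannot lie on disjoint wires: crossing those wires next to the boundary would add a boundary edge or boundary spike to $G$ and keep $\M(G)$ lensless. Nor can they lie on the same wire, since it would be disjoint from the next one. So they lie on crossing wires. If the wire starting at the $i$th point ends $\ell(i)$ steps further clockwise, this gives $\ell(i+1)\ge\ell(i)$ for all $i$ modulo $2n$. Thus $\ell$ is constant, and it equals $n$ because its values at the two ends of a wire add up to $2n$. By Theorem \ref{classical}(e) this determines $[G]$, and every maximal chain of $EP_n$ has length $\binom n2$.
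\end{rmk}

\section{Enumerative Properties}\label{enumeration}

Put $X_n=|EP_n|$ and $m_n=(2n-1)!!$, with $X_0=m_0=1$, and let $X(t)$ and $M(t)$ be their generating functions. The identity in Lemma \ref{functional} is recorded in an equivalent form in \cite[\S4.3]{ALT}. Its proof is the usual decomposition by noncrossing partitions, as in Speicher \cite{Spe} and Callan \cite{Cal}.

\subsection{The Generating Function}

Call the two medial boundary vertices between consecutive boundary vertices a \textbf{slot}. Given one of the $m_n$ matchings of the medial boundary vertices, call a set of slots \textbf{closed} if its points are matched among themselves. The matching is \textbf{full} if no proper nonempty cyclic interval of slots is closed.

When a matching is drawn with chords, it is full exactly when any two boundary vertices are separated by a chord, that is, lie in different faces. This is the condition for the diagram to be a medial graph: the graph is recovered by coloring the faces as a checkerboard, with one vertex in each face of the color of the boundary vertices and one edge through each crossing. By Theorem \ref{classical}(c) and Corollary \ref{straight}, $X_n$ is therefore the number of full matchings.

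\begin{lemma}\label{functional}
We have $M(t)=X(tM(t))$.
\end{lemma}

\begin{proof}
Given a nonempty matching, take the finest noncrossing partition of the slots into closed blocks. It exists because both properties pass to common refinements. Let $B$ be the block of the first slot, and put $k=|B|$. The matching on $B$ is full, or else $B$ could be split, and each of the $k$ possibly empty gaps of $B$ is closed. Conversely, a full matching on $B$ and arbitrary matchings on its gaps give back the block $B$, because every noncrossing partition of $B$ has a block that is an interval of $B$. Thus $M=1+\sum_{k\ge1}X_kt^kM^k$.
\end{proof}

\subsection{Recurrence and Asymptotics}

\begin{theorem}[\cite{ALT}]\leavevmode
\begin{enumerate}
\item[(a)] $X_1=1$, and $X_n=2(n-1)X_{n-1}+\sum_{k=2}^{n-2}(k-1)X_kX_{n-k}$ for $n\ge2$.
\item[(b)] $[t^{n-1}]X(t)^n=n\,(2n-3)!!$.
\item[(c)] $X_n/(2n-1)!!$ tends to $e^{-1/2}$.
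\end{enumerate}
\end{theorem}

\begin{proof}
Put $z=tM(t)$. Then $z=tX(z)$ by Lemma \ref{functional}, and (b) is Lagrange inversion.

The relation $m_n=(2n-1)m_{n-1}$ reads $M=1-z+2t\,dz/dt$. Substituting $M=X(z)$ and $t=z/X(z)$ gives
\[
(X(z)-1+z)\,(X(z)-zX'(z))=2zX(z).
\]
The coefficient of $z^n$ yields $X_n=nX_{n-1}+\sum_{k=1}^{n-1}(k-1)X_kX_{n-k}$. Separating the term $k=n-1$ gives (a).

For (c), choose a matching uniformly at random. A given interval of $j$ slots is closed with probability $a_j=m_jm_{n-j}/m_n$. These numbers satisfy $a_j=a_{n-j}$ and decrease for $j\le n/2$. So the probability that some interval of length between $2$ and $n-2$ is closed is at most $n(2a_2+na_3)=O(1/n)$. An interval of length $n-1$ is closed exactly when the remaining slot is. Up to $O(1/n)$, then, $X_n/m_n$ is the probability that no single slot is closed. By inclusion--exclusion, this is
\[
\sum_{j=0}^n(-1)^j\binom nj\frac{m_{n-j}}{m_n}=\sum_{j=0}^n\frac{(-1)^j}{j!}\prod_{i=0}^{j-1}\frac{n-i}{2(n-i)-1}.
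\]
Each product is at most $1$ and tends to $2^{-j}$, so the sum tends to $e^{-1/2}$ by dominated convergence.
\end{proof}

\end{document}
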